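\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PS}{\mathbb{P}_{\mathbf{\Sigma}}}
\newcommand{\Db}{\mathbf{D}^b(coh(\PS))}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[On fullness of exceptional collections of maximal length]{On fullness of exceptional collections of line bundles of maximal length on toric Deligne-Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

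\begin{abstract}
We give a short proof of a theorem of Borisov and Wang: on a Fano toric Deligne-Mumford stack of Picard rank at most two, a strong exceptional collection of line bundles is full if its length is the rank of the Grothendieck group. The proof is a direct induction in the Picard group, during which the collection stays fixed. Two further lemmas remove the strong and Fano assumptions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

An exceptional collection can span the Grothendieck group of a smooth projective variety and still fail to generate the derived category. Its orthogonal complement is then a phantom category. The first phantoms were found by Gorchinskiy and Orlov \cite{GO} and by B\"ohning, Graf von Bothmer, Katzarkov and Sosna \cite{BGKS}. Krah \cite{Kr} later found one on a rational surface, orthogonal to an exceptional collection of line bundles.

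\smallskip

In the toric setting, Kawamata \cite{Ka} showed that smooth projective toric Deligne-Mumford (DM) stacks have full exceptional collections. Borisov and Hua \cite{BHua} obtained full strong exceptional collections of line bundles in the Fano case of Picard rank at most two, while Efimov \cite{E} showed that these need not exist in Picard rank three. Borisov and Wang \cite{BW} conjectured that on a Fano toric DM stack no phantom is the complement of a strong exceptional collection of line bundles, and they proved the following.

\begin{theorem}[\cite{BW}]\label{main}
Let $\PS$ be a Fano toric DM stack whose Picard group has rank at most two. Then every strong exceptional collection of $\rk(K_0(\PS))$ line bundles on $\PS$ is full.
\end{theorem}

Their proof exchanges the members of the collection one at a time and checks the vanishing of Ext groups after each exchange. In rank two, two successive shrinking procedures lead to the collection of \cite{BHua}, whose fullness is then quoted. For smooth projective toric varieties of Picard rank two, Altmann and Witt \cite{AW} proved fullness without the strong and Fano assumptions, by a detailed study of the shapes of maximal collections. Tomonaga \cite{T} used upper sets to classify, on the stacks of Theorem \ref{main}, the tilting sums of line bundles whose endomorphism algebra has global dimension at most $\dim\PS$.

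\smallskip

In this paper we give a direct proof of Theorem \ref{main} (Theorems \ref{main1} and \ref{main2}). We enclose the collection $\cT$ in an explicit set $W$ of line bundles, its window, which is easily seen to generate. In rank one, $W=\cT$. In rank two, a counting argument shows that $\cT$ meets every coset of a certain lattice, and one induction then generates $W$ from $\cT$. The collection is never modified, no collection has to be known to be full in advance, and torsion in the Picard group needs no separate treatment. The same induction, with two more lemmas, handles all exceptional collections of line bundles of maximal length on projective toric DM stacks of Picard rank two (Theorem \ref{main3}). For line bundles, this answers the question about the strong assumption raised in \cite[Section 5]{BW}.

\smallskip

Several ingredients come from the works above. The functions $f$ and $\alpha$, the parallelogram in Lemma \ref{cosets}, and the device of choosing between two Koszul complexes are due to \cite{BHua} and are also central in \cite{BW}. Our window is a bent version of the strip used in \cite{BHua}. Windows of upper sets appear in \cite{T}, and Section \ref{one} is essentially the rank one picture given there. In rank two, \cite{T} starts from a window in the quotient of the Picard group by the canonical class, whereas ours lies in the Picard group itself. Reduction of a collection modulo a lattice is used for varieties in \cite{AW}.

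\smallskip

Section \ref{overview} collects standard facts and defines the window. Sections \ref{one} and \ref{two} prove Theorem \ref{main} in ranks one and two. Section \ref{general}, which is not needed for Theorem \ref{main}, removes the strong and Fano assumptions. We close with some comments in Section \ref{comments}.

\section{Exceptional collections of line bundles on toric Deligne-Mumford stacks}\label{overview}

This section fixes the notation. Everything before Definition \ref{window} is standard, see \cite{BCS,BHua}.

\smallskip

Let $N$ be a lattice of rank $d\geq 1$. Let $\mathbf{\Sigma}=(\Sigma,\{v_i\}_{i=1}^m)$ consist of a complete simplicial fan and a nonzero lattice point on each of its rays. Call $I\subseteq\{1,\ldots,m\}$ a \emph{face} if the $v_i$ with $i\in I$ lie in one cone of $\Sigma$. Let $G$ be the abelian group with generators $E_1,\ldots,E_m$ and relations $\sum_i w(v_i)E_i=0$ for $w\in N^*$. It has rank $m-d$ and may have torsion. The toric DM stack of $\mathbf{\Sigma}$ is
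$$\PS=[V/\mathrm{Hom}(G,\CC^*)],\qquad V=\bigl\{x\in\CC^m\mid \{i\mid x_i=0\}\text{ is a face}\bigr\}.$$
We have $\Pic(\PS)=G$, and $x_i$ is a section of $\cO(E_i)$. The stack is \emph{Fano} if $\Sigma$ is the fan over the boundary of a simplicial polytope with vertices $v_i$.

\smallskip

Put $E_J=\sum_{i\in J}E_i$ and $E=E_1+\cdots+E_m$, and let $P\subseteq G$ be the monoid generated by the $E_i$. Since $\Sigma$ is complete, there is a relation $\sum_i r_iv_i=0$ with positive integers $r_i$. It defines a homomorphism
$$f\colon G\to\Z,\qquad f(E_i)=r_i>0.$$
We identify a class $D\in G$ with the line bundle $\cO(D)$. For $S\subseteq G$, we write $\cD(S)$ for the triangulated subcategory of $\Db$ generated by $S$. Line bundles generate the derived category \cite[Corollary 4.8]{BHo}, that is, $\cD(G)=\Db$.

\begin{lemma}\label{koszul}
Suppose that $I$ is not a face, and let $D\in G$. Then $D$ is generated by the classes $D-E_J$ with $\emptyset\neq J\subseteq I$. It is also generated by the classes $D+E_J$ with $\emptyset\neq J\subseteq I$.
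\end{lemma}
\begin{proof}
The sections $x_i$, $i\in I$, have no common zero, so their Koszul complex is exact. Twist it so that $\cO(D)$ is its last term or its first term.
\end{proof}

If $G$ has rank one, every proper subset is a face and $V=\CC^m\setminus 0$. In rank two the faces are as follows.

\begin{proposition}[\cite{BHua}]\label{alpha}
Let $\PS$ be Fano of Picard rank two. There are a partition $\{1,\ldots,m\}=I_+\sqcup I_-$ and a homomorphism $\alpha\colon G\to\Z$ such that:
\begin{enumerate}
\item the faces are the sets which contain neither $I_+$ nor $I_-$;
\item $\alpha(E_i)>0$ for $i\in I_+$, and $\alpha(E_i)<0$ for $i\in I_-$;
\item $\alpha(E)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Up to scaling, the $d+2$ vertices satisfy a unique relation $\sum\alpha_iv_i=0$ with $\sum\alpha_i=0$. Take it to be integral and set $\alpha(E_i)=\alpha_i$. The values of affine functions at the vertices are the vectors $(c_i)$ with $\sum\alpha_ic_i=0$. The faces are the zero sets of those vectors which are nonnegative and nonzero. No $\alpha_i$ vanishes, as no face has $d+1$ elements. So (2) defines a partition, and (1) follows.
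\end{proof}

In rank two we put $E_\pm=E_{I_\pm}$, and we let $Q\subseteq G$ be the monoid generated by the $E_i$ with $i\in I_+$ and the $-E_i$ with $i\in I_-$. Thus $E_+,-E_-\in Q$, and $\alpha\geq0$ on $Q$. Interchanging $I_+$ and $I_-$ replaces $(\alpha,Q)$ by $(-\alpha,-Q)$.

\smallskip

Call a class $D$ \emph{forbidden} if $H^k(\PS,\cO(D))\neq0$ for some $k>0$.

\begin{proposition}[\cite{BHua}]\label{cohomology}
We have $H^0(\PS,\cO(D))\neq0$ if and only if $D\in P$. The set of forbidden classes is $-E-P$ in rank one, and in rank two it is
$$(-E-P)\ \cup\ (-E_+-Q)\ \cup\ (-E_-+Q).$$
\end{proposition}
\begin{proof}
The cohomology of $\cO(D)$ is the part of $H^*(V,\cO_V)$ of weight $D$. For $n\geq 2$, the cohomology of the structure sheaf of $\CC^n\setminus0$ has a basis of monomials: those with all exponents nonnegative, in degree $0$, and those with all exponents negative, in degree $n-1$. This settles rank one. In rank two, apply the K\"unneth formula to $V=(\CC^{I_+}\setminus0)\times(\CC^{I_-}\setminus0)$. Here $|I_\pm|\geq2$ because singletons are faces.
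\end{proof}

\begin{definition}\label{exceptional}
A finite set $\cT\subseteq G$ with a total order $\prec$ is an \emph{exceptional collection} if $\mathrm{Ext}^*(\cO(t),\cO(s))=0$ whenever $s\prec t$. It is \emph{strong} if no difference of two of its elements is forbidden, \emph{full} if $\cD(\cT)=\Db$, and \emph{of maximal length} if $|\cT|=\rk(K_0(\PS))$.
\end{definition}

Since $\mathrm{Ext}^k(\cO(s),\cO(t))=H^k(\PS,\cO(t-s))$ and $0$ is not forbidden, any two elements of an exceptional collection satisfy
\begin{equation}\label{order}
t-s\in P\ \Longrightarrow\ s\preceq t,\qquad\qquad t-s\text{ is forbidden}\ \Longrightarrow\ s\prec t.
\end{equation}

\begin{remark}\label{bound}
A subset of $G$ without forbidden differences has at most $\rk(K_0(\PS))$ elements. Indeed, list finitely many of its elements by increasing $f$. Their matrix of Euler pairings is unitriangular, so they are linearly independent in $K_0(\PS)$.
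\end{remark}

\begin{definition}\label{window}
For a nonempty exceptional collection $\cT$, put
$$U=(\cT+P)\cup\{D\in G\mid f(D)\geq\max f(\cT)\},\qquad W=\{D\in U\mid D-E\notin U\}.$$
We call $W$ the \emph{window} of $\cT$. The inclusion $U+P\subseteq U$ will be used throughout.
\end{definition}

\begin{lemma}\label{generates}
We have $\cT\subseteq W$ and $\cD(W)=\Db$.
\end{lemma}
\begin{proof}
Let $t\in\cT$ and suppose that $t-E\in U$. As $f(t-E)<\max f(\cT)$, we have $t-s\in E+P$ for some $s\in\cT$. Then $t-s\in P$ and $s-t$ is forbidden, contrary to \eqref{order}. Hence $\cT\subseteq W$.

Now use Lemma \ref{koszul} with $I=\{1,\ldots,m\}$. If $D\in U\setminus W$, then $D-E\in U$, so all $D-E_J$ lie in $U$. Since $f$ is bounded below on $U$, induction on $f$ gives $U\subseteq\cD(W)$. In particular, $\cD(W)$ contains all classes with $f\geq\max f(\cT)$. Descending induction on $f$, using the classes $D+E_J$, gives $G\subseteq\cD(W)$.
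\end{proof}

\section{The case of $\rk(\Pic(\PS))=1$}\label{one}

In rank one, a collection of maximal length coincides with its window.

\begin{example}
On the weighted projective line with weights $2$ and $3$ we have $G=\Z$, $E=5$ and $P=\{0,2,3,4,\ldots\}$. For $\cT=\{0,2,3,4,6\}$ we get $U=P$ and $W=P\setminus(5+P)=\cT$.
\end{example}

\begin{theorem}\label{main1}
Let $\PS$ have Picard rank one. Then every exceptional collection $\cT$ of line bundles of maximal length on $\PS$ is full.
\end{theorem}
\begin{proof}
Let $D,D'\in W$. If $D'-D$ were forbidden, we would have $D-E\in D'+P\subseteq U$, which is false. So $|W|\leq|\cT|$ by Remark \ref{bound}. By Lemma \ref{generates}, $\cT=W$ and $\cT$ is full.
\end{proof}

\section{The case of $\rk(\Pic(\PS))=2$}\label{two}

Throughout this section $\PS$ is Fano of Picard rank two. We put $\Lambda=\Z E_++\Z E_-\subseteq G$.

\medskip

{\bf Main idea.} Maximal length lets us write every $D\in W$ as $t+aE_+-bE_-$ with $t\in\cT$. The signs of $a$ and $b$ tell us whether to decrease or to increase $\alpha$ in order to approach $\cT$. In that direction, one of the Koszul complexes of $I_+$ and $I_-$ stays inside $W$.

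\medskip

{\bf Details of proof.} The first lemma is the only place where the length of $\cT$ matters.

\begin{lemma}\label{cosets}
An exceptional collection $\cT$ of maximal length meets every coset of $\Lambda$ in $G$.
\end{lemma}
\begin{proof}
By Proposition \ref{cohomology}, every element of $\Lambda$ lies in $P$ or is forbidden. So if $s,t\in\cT$ and $t-s\in\Lambda$, then $s\preceq t\preceq s$ by \eqref{order}. Thus $\cT$ injects into $G/\Lambda$.

Consider the parallelogram
$$R=\{D\in G\mid 0\leq\alpha(D)<\alpha(E_+),\ \ 0\leq f(D)<f(E)\}.$$
It meets every coset: adjust $\alpha$ by a multiple of $E_+$, and then adjust $f$ by a multiple of $E$, which does not change $\alpha$. Since $\alpha(-E_-)=\alpha(E_+)$, every forbidden class has $f\leq-f(E)$ or $|\alpha|\geq\alpha(E_+)$. So $R$ has no forbidden differences, and Remark \ref{bound} gives $|G/\Lambda|\leq|R|\leq|\cT|$.
\end{proof}

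\begin{lemma}\label{step}
Let $\cT$ be an exceptional collection with window $W$. Suppose that $D=t+aE_+-bE_-$ lies in $W$, where $t\in\cT$ and $a,b\in\Z$.
\begin{enumerate}
\item Either $a,b\geq0$ or $a,b\leq0$.
\item If $a,b\geq0$ and $D\neq t$, then $D$ is generated by classes $D'\in W\cap(t+Q)$ with $\alpha(D')<\alpha(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $D$ and $t$ lie in $U$, while $D-E$ and $t-E$ do not.

\smallskip

(1) If $a>0>b$, then $D-E\in t+P\subseteq U$. If $a<0<b$, then $t-E\in D+P\subseteq U$. Both are impossible.

\smallskip

(2) {\bf Case} $D-E_+\in U$. Here $a\geq1$, since otherwise $b\geq 1$ and
$$t-E=(D-E_+)+(b-1)E_-\in U.$$
Let $D'=D-E_J$ with $\emptyset\neq J\subseteq I_+$. Then $D'\in t+Q$ because $a\geq1$. Moreover $D'\in U$ because $D-E_+\in U$, and $D'-E\notin U$ because $D-E\notin U$.

\smallskip

{\bf Case} $D-E_+\notin U$. Here $b\geq1$, since otherwise $a\geq1$ and
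$$D-E_+=t+(a-1)E_+\in U.$$
Let $D'=D+E_J$ with $\emptyset\neq J\subseteq I_-$. Then $D'\in t+Q$ because $b\geq1$. Moreover $D'\in U$ because $D\in U$, and $D'-E\notin U$ because $D'-E+E_{I_-\setminus J}=D-E_+\notin U$.

\smallskip

In both cases $\alpha(D')<\alpha(D)$, and the classes $D'$ generate $D$ by Lemma \ref{koszul}.
\end{proof}

\begin{theorem}\label{main2}
Let $\PS$ be Fano of Picard rank two. Then every strong exceptional collection $\cT$ of line bundles of maximal length on $\PS$ is full.
\end{theorem}
\begin{proof}
By Lemma \ref{generates} it suffices to show $W\subseteq\cD(\cT)$. Lemmas \ref{cosets} and \ref{step}(1) give $W\subseteq(\cT+Q)\cup(\cT-Q)$. Interchanging $I_+$ and $I_-$ does not change $W$, so it is enough to treat $W\cap(\cT+Q)$. On this set $\alpha$ is bounded below, and we use induction on $\alpha$.

Let $D\in W\cap(s+Q)$ with $s\in\cT$. Write $D=t+aE_+-bE_-$ with $t\in\cT$, so that $t-s\in -aE_++bE_-+Q$. By Lemma \ref{step}(1),
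\begin{equation}\label{signs}
a<0\ \Longrightarrow\ s-t\in-E_+-Q,\qquad\quad b<0\ \Longrightarrow\ t-s\in-E_-+Q.
\end{equation}
Since $\cT$ has no forbidden differences, $a,b\geq0$. So either $D=t\in\cT$, or $D\in\cD(\cT)$ by Lemma \ref{step}(2) and the induction hypothesis.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The case of arbitrary exceptional collections of line bundles}\label{general}

We now let $\PS$ be any toric DM stack of Picard rank two whose coarse moduli space is projective. Then $\Sigma$ is the fan over the boundary of a simplicial polytope with vertices $\lambda_iv_i$, for some positive integers $\lambda_i$. The affine relation among these vertices is a linear relation among the $v_i$, with the same signs. Hence parts (1) and (2) of Proposition \ref{alpha} still hold. Part (3) was used only for the parallelogram in Lemma \ref{cosets}, which we replace by a computation.

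\begin{lemma}\label{rank}
We have $\rk(K_0(\PS))=|G/\Lambda|$. Consequently, Lemma \ref{cosets} holds for $\PS$.
\end{lemma}
\begin{proof}
Write $z^D$ for the basis elements of the group algebra $\CC[G]$. The presentation of $K_0$ in \cite[Theorem 4.10]{BHo} gives
$$K_0(\PS)\otimes\CC\cong\CC[G]\Big/\Bigl(\prod_{i\in I_+}(1-z^{E_i}),\ \prod_{j\in I_-}(1-z^{E_j})\Bigr).$$
Put $\delta(D,D')=\alpha(D)f(D')-\alpha(D')f(D)$. Then $\delta(E_i,E_j)>0$ for $i\in I_+$ and $j\in I_-$. As $\delta$ is a nonzero multiple of the determinant, there is a constant $c>0$ such that
$$\dim\CC[G]/(1-z^{D},1-z^{D'})=|G/(\Z D+\Z D')|=c\,\delta(D,D')$$
whenever $\delta(D,D')>0$. Intersection multiplicities of curves on the smooth, possibly disconnected, surface $\mathrm{Spec}\,\CC[G]$ are additive. Therefore
$$\rk(K_0(\PS))=\sum_{i\in I_+,\,j\in I_-}c\,\delta(E_i,E_j)=c\,\delta(E_+,E_-)=|G/\Lambda|.$$
An exceptional collection injects into $G/\Lambda$ as before, which gives the last claim.
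\end{proof}

The next lemma generates the classes which strongness ruled out in the proof of Theorem \ref{main2}.

\begin{lemma}\label{axes}
Let $\cT$ be an exceptional collection of maximal length. Let $Y$ be the set of classes outside $\cT+E+P$ which lie in
$$(\cT+\Z_{\geq0}E_-)\cap(\cT+Q)\qquad\text{or in}\qquad(\cT+\Z_{\geq0}E_+)\cap(\cT-Q).$$
Then $Y\subseteq\cD(\cT)$.
\end{lemma}
\begin{proof}
We use induction on $f$, which is bounded below on $Y$. Let $D\in Y\setminus\cT$. Interchanging $I_+$ and $I_-$ preserves $Y$, so we may assume that $D=t+kE_-\in s+Q$ with $s,t\in\cT$ and $k\geq1$. Then $t-s\in-E_-+Q$, so $s\prec t$.

By Lemma \ref{koszul} it suffices to show that $D'=D-E_J$ lies in $Y$ for $\emptyset\neq J\subseteq I_-$. Clearly $D'\in s+Q$ and $D'\notin\cT+E+P$. By Lemma \ref{rank} we can write $D'=t'+pE_++qE_-$ with $t'\in\cT$ and $p,q\in\Z$. Then
$$t'-t=-pE_++(k-q)E_--E_J,\qquad\quad t'-s\in-pE_+-qE_-+Q.$$

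If $q\leq0$, the coefficients indexed by $I_-$ in the first expression are nonnegative. So $t'-t$ lies in $P$ or is forbidden, and $t\preceq t'$. If $q<0$, these coefficients are positive, so $t-t'$ is forbidden and also $t'\prec t$, which is absurd. Hence $q\geq0$.

Suppose that $p<0$. The second expression gives $s-t'\in-E_+-Q$, so $t'\prec s$. For $q=0$ this contradicts $s\prec t\preceq t'$. For $q>0$ the same expression gives $t'-s\in-E_-+Q$, so $s\prec t'$, again a contradiction. Hence $p\geq0$.

As $D'\notin\cT+E+P$, one of $p$ and $q$ is zero. If $p=0$, then $D'$ lies in the first set of the statement. If $q=0$, it lies in the second, because $D'=t+(kE_--E_J)\in t-Q$.
\end{proof}

\begin{theorem}\label{main3}
Let $\PS$ be a toric DM stack of Picard rank two with projective coarse moduli space. Then every exceptional collection $\cT$ of line bundles of maximal length on $\PS$ is full.
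\end{theorem}
\begin{proof}
We follow the proof of Theorem \ref{main2}, with Lemma \ref{rank} in place of Lemma \ref{cosets}. It remains to generate a class $D=t+aE_+-bE_-\in W\cap(s+Q)$ for which $a$ or $b$ is negative. They are not both negative, since \eqref{signs} and \eqref{order} would give $t\prec s\prec t$. By Lemma \ref{step}(1), two cases are left.

\smallskip

{\bf Case} $a=0$, $b<0$. We have $D\notin\cT+E+P$ because $D-E\notin U$. So $D\in Y$, and Lemma \ref{axes} applies.

\smallskip

{\bf Case} $a<0$, $b=0$. The set $-\cT$, in the reverse order, is an exceptional collection of maximal length, and
$$-D\in(-\cT+\Z_{\geq0}E_+)\cap(-\cT-Q).$$
If $-D\in-t'+E+P$ with $t'\in\cT$, then $t'-E\in D+P\subseteq U$, contrary to $\cT\subseteq W$. So Lemma \ref{axes} gives $-D\in\cD(-\cT)$. Taking duals, we get $D\in\cD(\cT)$.
\end{proof}

\section{Comments}\label{comments}

The proof of Theorem \ref{main2} uses only that the strong exceptional collection $\cT$ meets every coset of $\Lambda$. The parallelogram $R$ is such a collection. So the argument also recovers the existence theorem of \cite{BHua} in Picard rank two.

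\smallskip

We do not settle the conjecture of \cite{BW} in higher Picard rank. Lemma \ref{generates} holds in every rank, because the classes in $-E-P$ are always forbidden. Lemma \ref{step}, however, depends on the identity $E=E_++E_-$, which makes exactly one of $D-E_+$ and $D+E_-$ lie in $W$ for each $D\in W$. A natural next test is $\mathbb{P}^1\times\mathbb{P}^1\times\mathbb{P}^1$, where fullness was proved with the help of a computer in \cite{AA}.

\end{document}
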